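\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gen}{\operatorname{gen}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Simple closed geodesics on the two-sphere:\\ the intersection pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Lusternik and Schnirelmann provides three simple closed geodesics on every Riemannian two-sphere, but it does not say how they meet. We show that there are always three, any two of which cross in exactly two points, as the principal ellipses of an ellipsoid do. One of them may be prescribed arbitrarily, and so may two, provided they cross twice. No curvature or non-degeneracy assumption is made, and the metric may be reversible Finsler. We prove the corresponding result for the projective plane, and we show that every finite system of disjoint simple closed geodesics on the sphere is crossed, twice each, by a further one.
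\end{abstract}

\tableofcontents

\section{Introduction}

We study the closed geodesics of a reversible Finsler metric $F$ on $S^2$, that is, the critical points of
\begin{equation}\label{length}
L(\gamma)=\int F(\gamma,\dot\gamma)\,du,
\end{equation}
the main case being that of a Riemannian metric. Closed geodesics with the same image are identified, and those which are embedded are called simple. Their study goes back to Poincar\'e \cite{Poincare}. The basic existence result was announced in \cite{LS}, proved in \cite{Ballmann,Grayson} and extended to the Finsler case in \cite{DMMS}.

\begin{thm}[\cite{LS,Ballmann,Grayson,DMMS}]\label{thm_LS}
Every reversible Finsler metric on $S^2$ has at least three simple closed geodesics.
\end{thm}

The model for Theorem \ref{thm_LS} is a nearly round triaxial ellipsoid, whose only simple closed geodesics are its principal ellipses, cf.\ \cite{Klingenberg}. Any two of these \emph{cross twice}, by which we mean that they have exactly two common points and are transversal there. In general two distinct simple closed geodesics are transversal, so they meet in an even number of points, but this number is not restricted further. It can be zero on a dumbbell and is arbitrarily large on sufficiently flat spheroids. The proofs of Theorem \ref{thm_LS} find the three geodesics one at a time and give no information on their mutual position.

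Thus the question arises whether the configuration of the ellipsoid is present on every sphere. To our knowledge it has been open even whether there is always a single pair of simple closed geodesics crossing twice. Under a pinching condition on the curvature such pairs arise from fixed points of a Birkhoff return map \cite{ABHS}. Angenent \cite{Ang05} finds $(p,q)$-satellites of a given simple closed geodesic for all $p/q$ strictly between $1$ and its inverse rotation number, but a simple curve crossing it twice corresponds to the excluded value $p/q=1$. The closest result is due to Alves and Mazzucchelli.

\begin{thm}[{\cite[Theorem C]{AM}}]\label{thm_AM}
If a Riemannian two-sphere has two disjoint simple closed geodesics, then a third one crosses each of them twice.
\end{thm}

Here we answer the question in full.

\medskip

\textbf{Hypotheses}\; Throughout, $F$ is a metric on $S^2$ or $\RP^2$ such that
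\begin{enumerate}[label=(H\arabic*)]
\item $F$ is smooth off the zero section, where $F^2$ has positive definite fibrewise Hessian,
\item $F(x,\lambda v)=|\lambda|F(x,v)$ for all $\lambda\in\R$.
\end{enumerate}

\begin{thm}\label{thm_main}
Let $\G_0$ be empty, or consist of one simple closed geodesic of $(S^2,F)$, or of two which cross twice. Then there is a family $\G\supset\G_0$ of simple closed geodesics such that
\begin{enumerate}[label=(\roman*)]
\item any two distinct members of $\G$ cross twice,
\item $\G$ has three members of different lengths, or every point of $S^2$ lies on a member of $\G$.
\end{enumerate}
In particular every simple closed geodesic belongs to a triple of simple closed geodesics, any two of which cross twice.

The same holds on $(\RP^2,F)$ for one-sided simple closed geodesics, with ``twice'' replaced by ``once''.
\end{thm}

On $\RP^2$ the existence of three one-sided simple closed geodesics, without control of their intersections, is classical in the Riemannian case, see \cite{Taimanov}. Our second result extends Theorem \ref{thm_AM} to any number of geodesics and, in the situation of Theorem \ref{thm_AM} itself, produces two geodesics instead of one.

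\begin{thm}\label{thm_disjoint}
Let $c_1,\dots,c_m$, $m\geq2$, be pairwise disjoint simple closed geodesics of $(S^2,F)$.
\begin{enumerate}[label=(\roman*)]
\item Some simple closed geodesic crosses each $c_l$ twice.
\item If exactly two components of $S^2\setminus\bigcup_l c_l$ are discs, as is the case for $m=2$, then there are two such geodesics, which also cross each other twice.
\end{enumerate}
\end{thm}

Theorem \ref{thm_main} is proved in Section \ref{sec_crossing} and Theorem \ref{thm_disjoint} in Section \ref{sec_disjoint}.

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The number three is optimal because of the ellipsoid. Reversibility is needed, since there are irreversible metrics on $S^2$ whose only closed geodesics are the equator in its two directions \cite{Katok}.
\item If a metric on $S^2$ has exactly three simple closed geodesics, then by Theorem \ref{thm_main} any two of them cross twice.
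\item Two curves crossing twice are carried by an ambient isotopy to two great circles, so their tangent lifts give a Hopf link in the universal cover $S^3$ of the unit tangent bundle. Hence every reversible metric on $S^2$ has a Hopf link of closed orbits. Such a link is the starting point of the Poincar\'e--Birkhoff theorem in \cite{HMS}.
\item We do not claim that the geodesics at the three classical min-max levels cross twice.
\end{enumerate}
\end{remark}

Let us describe the argument. The proofs in \cite{Ang05,AM} apply Conley's theory \cite{Conley} to the curve shortening flow on a class of curves with prescribed intersections with given geodesics. This requires that the given geodesics do not lie in the closure of the class, which fails for the simple curves crossing one geodesic twice. We instead evolve \emph{all round circles at once} and compare them with each other. Two circles have at most two common points, and the flow preserves this. For the round metric the same observation was applied to whole families of curves by Hsu \cite{Hsu} and Sabourau \cite{Sabourau}.

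For a general metric two difficulties appear. A circle may shrink to a point, and two circles may become disjoint and then approach disjoint geodesics. Now an oriented circle has two exits, according to which of its sides collapses, and reversing the orientation exchanges them. In Section \ref{sec_circles} we use this symmetry to find a set of circles, topologically as large as the set of great circles, whose members never exit and never separate. In Section \ref{sec_crossing} we run a min-max argument on this set, arranged so that all limits are taken along one and the same sequence of times.

\section{Preliminaries}

We collect the properties of the flow and the topological tools that are used below.

\smallskip

\noindent{\bf Notation.} A \emph{curve} is a smooth embedded closed curve in $S^2\subset\R^3$. The length $L$ refers to $F$. The arclength $ds$, the unit tangent $T$, the left unit normal $N$, the geodesic curvature $k$ and the area $|\cdot|$ refer to the round metric, which is only auxiliary. For an oriented curve $\gamma$ we write $D(\gamma)$ for the closed disc on its left. A curve \emph{bisects} a non-empty, connected open set $B\subset S^2$ if
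$$|D(\gamma)\cap B|=\tfrac12|B|.$$

\begin{lemma}\label{lem_bisect}
A curve which bisects $B$ meets $B$. Two curves which bisect $B$ meet each other.
\end{lemma}
\begin{proof}
If a curve misses the connected set $B$, then $B$ lies on one of its sides. If two curves bisecting $B$ are disjoint, they bound disjoint closed discs, each containing half the area of $B$. But the open annulus between them meets $B$, because its boundary does. This is impossible.
\end{proof}

The negative gradient flow of \eqref{length} with respect to the $L^2(ds)$ product is
\begin{equation}\label{flow}
\partial_t\gamma=V_\gamma N,\qquad V_\gamma=a(T)k+b(T).
\end{equation}
Here $a$ and $b$ are smooth functions on the unit tangent bundle, and $a=F_{vv}(\gamma,T)[N,N]$ is positive by (H1). By (H2) we have $a(-T)=a(T)$ and $b(-T)=-b(T)$, so \eqref{flow} does not depend on the orientation of $\gamma$. A curve is a geodesic if and only if $V_\gamma=0$, and along \eqref{flow}
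\begin{equation}\label{dissipation}
\frac{d}{dt}L(\gamma_t)=-\int_{\gamma_t}V_{\gamma_t}^2\,ds.
\end{equation}
The long time behaviour of embedded solutions is due to Grayson \cite{Grayson} and Oaks \cite{Oaks}. We use it in the following form, in which the flow is slowed down on short curves.

\begin{proposition}[{\cite[Theorems 1.2, 2.1 and Section 2.1]{DMMS}}]\label{prop_flow}
For every $\rho>0$ there is a semi-flow $(\psi_t)_{t\geq0}$ on the space of parametrized curves, continuous for the $C^\infty$ topology and commuting with all reparametrizations, such that
\begin{enumerate}[label=(\roman*)]
\item $t\mapsto\psi_t(\gamma)$ is the solution of \eqref{flow} starting at $\gamma$, up to a non-decreasing change of time,
\item no change of time occurs as long as $L(\psi_t(\gamma))\geq2\rho$,
\item $\psi_t(\gamma)=\gamma$ for all $t$, if $L(\gamma)\leq\rho$.
\end{enumerate}
\end{proposition}

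In particular $L$ does not increase along $\psi_t$, and simple closed geodesics are fixed. We always take $\rho$ so small that every closed geodesic is longer than $2\rho$. The second input is the Sturm property. It applies to \eqref{flow} because this equation is uniformly parabolic and independent of the orientation.

\begin{proposition}[{\cite{Ang88}, \cite[Section 1]{Ang91}}]\label{prop_sturm}
Let $\gamma_t,\tilde\gamma_t$ be embedded solutions of \eqref{flow} with different initial images. Then $\#(\gamma_t\cap\tilde\gamma_t)$ is finite for $t>0$ and non-increasing in $t>0$, and it drops at every positive time at which the two curves are tangent.
\end{proposition}

\begin{corollary}\label{cor_sturm}
Let $\gamma_t,\tilde\gamma_t$ be embedded solutions of \eqref{flow}.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma_0$ and $\tilde\gamma_0$ are disjoint, then so are $\gamma_t$ and $\tilde\gamma_t$.
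\item If $\gamma_0$ and $\tilde\gamma_0$ are disjoint, or cross twice, or touch at a single point without crossing, then $\#(\gamma_t\cap\tilde\gamma_t)\leq2$.
\end{enumerate}
\end{corollary}
\begin{proof}
If the initial curves are disjoint or cross twice, the number of common points is constant for small $t$, and Proposition \ref{prop_sturm} applies.

If they touch without crossing, they are a $C^\infty$ limit of disjoint pairs. By (i) and continuous dependence they never have a transversal intersection. A common point at a time $t>0$ would thus be a tangency. By Proposition \ref{prop_sturm} there would then be common points, hence tangencies, at all times in $(0,t)$. So the finite number of common points would drop infinitely often in $(t/2,t)$, which is absurd.
\end{proof}

Note that (ii) covers any two distinct round circles. We shall pass to limits in the following weak sense.

\begin{definition}
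For curves $\gamma_n$ and $c$ we write $\gamma_n\rightharpoonup c$ if, for every annular neighbourhood $U$ of $c$ and all large $n$, the curve $\gamma_n$ lies in $U$ and is not contractible in $U$.
\end{definition}

This implies convergence in the Hausdorff distance, since a non-contractible loop in an annulus meets every cross-cut.

\begin{lemma}\label{lem_compact}
Let $\gamma^n_t$, $t\in[0,1]$, be embedded solutions of \eqref{flow} with
$$2\rho\leq L(\gamma^n_t)\leq C\quad\text{and}\quad L(\gamma_0^n)-L(\gamma_1^n)\longrightarrow0.$$
Then there is a simple closed geodesic $c$ such that, along a subsequence,
$$\gamma^n_1\rightharpoonup c\quad\text{and}\quad L(\gamma_1^n)\longrightarrow L(c).$$
\end{lemma}

The proof of Lemma \ref{lem_compact} is given in the appendix.

\begin{lemma}\label{lem_limit}
Let $c\neq\tilde c$ be simple closed geodesics, $\gamma_n\rightharpoonup c$ and $\tilde\gamma_n\rightharpoonup\tilde c$. If
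$$1\leq\#(\gamma_n\cap\tilde\gamma_n)\leq2$$
for all large $n$, then $c$ and $\tilde c$ cross twice.
\end{lemma}
\begin{proof}
By (H2) and uniqueness for the geodesic equation, $c$ and $\tilde c$ are transversal. So they have an even number $q$ of common points, and $q>0$ by Hausdorff convergence.

Around these points choose disjoint coordinate squares in which $c$ is the horizontal and $\tilde c$ the vertical axis. Choose an annular neighbourhood $U$ of $c$ meeting each square in a horizontal strip. A loop which is not contractible in $U$ traverses each of these strips. Hence for large $n$ the curve $\gamma_n$ contains an arc joining the left and the right side within each square. Likewise $\tilde\gamma_n$ contains an arc joining the top and the bottom. Two such arcs meet, so $q\leq2$.
\end{proof}

Finally we recall the Krasnoselskii genus. For a closed set $A=-A\subset S^3$ let $\gen(A)$ be the least $m$ for which there is an odd continuous map $A\to\R^m\setminus\{0\}$, with $\gen(\emptyset)=0$. By \cite[Chapter 7]{Rabinowitz},
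\begin{enumerate}[label=(G\arabic*)]
\item $\gen$ is monotone and $\gen(A\cup A')\leq\gen(A)+\gen(A')$,
\item $A$ has a closed symmetric neighbourhood of the same genus,
\item $\gen(S^3)=4$, and an equatorial $S^2\subset S^3$ has genus $3$.
\end{enumerate}

\section{Circles That Never Separate}\label{sec_circles}

For $x=(x',x_4)\in S^3\subset\R^3\times\R$ let
$$D^x=\{p\in S^2\;:\;\langle p,x'\rangle\geq x_4\}\quad\text{and}\quad X=\{x\in S^3\;:\;|x_4|<|x'|\}.$$
For $x\in X$ the set $D^x$ is a round disc. We denote its oriented boundary by $\gamma^x$. Every oriented round circle arises in this way, the great circles correspond to $x_4=0$, and $\gamma^{-x}$ is $\gamma^x$ reversed. For $x\in X$ we put
$$\gamma_t^x=\psi_t(\gamma^x),\qquad D^x_t=D(\gamma_t^x),\qquad L_t(x)=L(\gamma^x_t).$$
For $x\notin X$ the set $D^x$ is empty, a point or the whole sphere, and we put $D^x_t=D^x$. The function $L_t$ is even and continuous on $X$, and it is non-increasing in $t$.

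\begin{definition}
A compact set $K=-K\subset X$ is \emph{admissible} if for all $x,y\in K$ and $t\geq0$
\begin{enumerate}[label=(K\arabic*)]
\item $L_t(x)\geq2\rho$,
\item $\gamma_t^x\cap\gamma_t^y\neq\emptyset$.
\end{enumerate}
\end{definition}

By (K1) the curves $\gamma^x_t$, $x\in K$, solve \eqref{flow} for all times. So (K2) and Corollary \ref{cor_sturm} give
\begin{equation}\label{one_or_two}
1\leq\#(\gamma_t^x\cap\gamma_t^y)\leq2\quad\text{for }x,y\in K,\;y\neq\pm x,\;t\geq0.
\end{equation}

Let now $j\in\{1,2\}$ and let $B_1,\dots,B_j\subset S^2$ be non-empty, connected open sets. A short curve has one side of small area, so we may fix $\rho$ such that
\begin{equation}\label{choice_rho}
\text{no curve of length at most $2\rho$ bisects $B_1$.}
\end{equation}

\begin{proposition}\label{prop_K}
There is an admissible set $K$ with $\gen(K)\geq4-j$ such that
\begin{enumerate}[label=(\roman*)]
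\item $x\in K$ whenever $\gamma^x$ is a geodesic bisecting every $B_i$,
\item if $j=2$ and $c$ is a simple closed geodesic with $B_1$ and $B_2$ in different components of $S^2\setminus c$, then $\gamma^x_t$ meets $c$ for all $x\in K$ and $t\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\tau>0$ consider
$$\Phi_\tau:S^3\longrightarrow\R^j,\qquad\Phi_\tau(x)=\Big(\frac{|D^x_\tau\cap B_i|}{|B_i|}-\frac12\Big)_{i=1,\dots,j}.$$
This map is continuous on $X$ by Proposition \ref{prop_flow}. Near $S^3\setminus X$ the circles $\gamma^x$ are shorter than $\rho$, so $D^x_\tau=D^x$ there. Hence $\Phi_\tau$ is continuous on all of $S^3$. It is odd, because $D^{-x}_\tau$ is the complement of $D^x_\tau$ up to a null set.

Let $Z_\tau=\Phi_\tau^{-1}(0)\subset X$. By (G2) choose a closed symmetric neighbourhood $W$ of $Z_\tau$ with $\gen(W)=\gen(Z_\tau)$. The closure of $S^3\setminus W$ has genus at most $j$, since $\Phi_\tau$ has no zero on it. So (G1) and (G3) give
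\begin{equation}\label{genus_Z}
\gen(Z_\tau)\geq4-j.
\end{equation}

Let $x,y\in Z_\tau$. By \eqref{choice_rho} and monotonicity of the length,
\begin{equation}\label{finite_K1}
L_t(x)>2\rho\quad\text{for }0\leq t\leq\tau,
\end{equation}
and the same holds for $y$. Thus $\gamma^x_t$ and $\gamma^y_t$ solve \eqref{flow} on $[0,\tau]$. At time $\tau$ both bisect $B_1$, so they meet by Lemma \ref{lem_bisect}. Since disjoint solutions remain disjoint, they also meet at all earlier times:
\begin{equation}\label{finite_K2}
\gamma_t^x\cap\gamma_t^y\neq\emptyset\quad\text{for }0\leq t\leq\tau.
\end{equation}
Let $c$ be as in (ii). The curve $\gamma^x_\tau$ meets $B_1$ and $B_2$, hence it meets $c$. As $c$ is a stationary solution, we get in the same way
\begin{equation}\label{finite_c}
\gamma_t^x\cap c\neq\emptyset\quad\text{for }0\leq t\leq\tau.
\end{equation}

The sets $Z_\tau$ lie in the compact subset $\{L_0\geq2\rho\}$ of $X$. Choose $\tau_n\to\infty$ such that $Z_{\tau_n}$ converges in the Hausdorff distance to a compact set $K=-K\subset X$. Every neighbourhood of $K$ contains $Z_{\tau_n}$ for large $n$, so $\gen(K)\geq4-j$ by (G2) and \eqref{genus_Z}.

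Any $x,y\in K$ are limits of points $x_n,y_n\in Z_{\tau_n}$ along the \emph{same} sequence. For fixed $t$ we let $n\to\infty$ in \eqref{finite_K1}--\eqref{finite_c} and obtain (K1), (K2) and (ii). Finally, a parameter $x$ as in (i) lies in every $Z_\tau$, hence in $K$.
\end{proof}

\section{Geodesics Crossing Twice}\label{sec_crossing}

The bound \eqref{one_or_two} only compares curves at equal times. We therefore need almost critical curves at all min-max levels simultaneously, and we will see that they exist at every large integer time.

\begin{proposition}\label{prop_G}
Let $K$ be admissible with $\gen(K)\geq r\geq1$. Then there is a family $\G$ of simple closed geodesics such that
\begin{enumerate}[label=(\roman*)]
\item any two distinct members of $\G$ cross twice,
\item $\G$ has $r$ members of different lengths, or every point of $S^2$ lies on a member of $\G$,
\item $\gamma^x\in\G$ whenever $x\in K$ and $\gamma^x$ is a geodesic,
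\item for every $c\in\G$ there are $x_n\in K$ and $t_n\to\infty$ with $\gamma^{x_n}_{t_n}\rightharpoonup c$.
\end{enumerate}
\end{proposition}
\begin{proof}
All sublevel sets below are taken in $K$. For $i=1,\dots,r$ let
$$\ell_i(t)=\inf\{\ell\;:\;\gen(\{L_t\leq\ell\})\geq i\}.$$
Then $2\rho\leq\ell_1(t)\leq\dots\leq\ell_r(t)\leq\max_KL_0$, and each $\ell_i(t)$ is non-increasing in $t$. Put
$$\ell_i=\lim_{t\to\infty}\ell_i(t),\qquad\delta_n=\frac1n+\max_i\big(\ell_i(n-1)-\ell_i\big)\longrightarrow0,$$
and consider the compact symmetric sets
\begin{align*}
A_n&=\{x\in K\;:\;L_{n-1}(x)-L_n(x)\leq2\delta_n\},\\
A_n^i&=\{x\in K\;:\;L_{n-1}(x)\leq\ell_i+\delta_n,\;L_n(x)\geq\ell_i-\delta_n\}\subset A_n.
\end{align*}
Evidently
$$\{L_{n-1}\leq\ell_i+\delta_n\}\subset A_n^i\cup\{L_n\leq\ell_i-\delta_n\}.$$
The last set has genus at most $i-1$, because $\ell_i-\delta_n<\ell_i(n)$. The set on the left has genus at least $i$, because $\ell_i+\delta_n>\ell_i(n-1)$. If $\ell_i=\ell_{i+1}$, then for the same reason its genus is at least $i+1$. By (G1) we conclude that for every $n\geq1$
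\begin{equation}\label{genus_A}
A_n^i\neq\emptyset,\quad\text{and}\quad\gen(A_n^i)\geq2\;\text{ if }\;\ell_i=\ell_{i+1}.
\end{equation}

Let $\mathcal H$ be the compact metric space of non-empty compact subsets of $S^2$ with the Hausdorff distance. The sets
$$\mathcal A_n=\{\gamma^x_n\;:\;x\in A_n\}$$
are non-empty and compact in $\mathcal H$. Along a subsequence $I\subset\mathbb N$ they converge, as subsets of $\mathcal H$, to a compact set $\G\subset\mathcal H$. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item Every $c\in\G$ is the Hausdorff limit along the whole of $I$ of curves $\gamma_n^{x_n}$ with $x_n\in A_n$.
\item Every Hausdorff limit of such curves along a subsequence of $I$ belongs to $\G$.
\end{enumerate}
By (K1) and the definition of $A_n$, Lemma \ref{lem_compact} applies to $\gamma^{x_n}_t$ on $[n-1,n]$ for any choice of $x_n\in A_n$. In view of (a), every $c\in\G$ is therefore a simple closed geodesic and (iv) holds.

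To prove (i), let $c\neq\tilde c$ in $\G$. By (a) there are $x_n,y_n\in A_n$ with $\gamma^{x_n}_n\to c$ and $\gamma^{y_n}_n\to\tilde c$ in $\mathcal H$ along $I$. Applying Lemma \ref{lem_compact} twice, we find a common subsequence along which
$$\gamma^{x_n}_n\rightharpoonup c\quad\text{and}\quad\gamma^{y_n}_n\rightharpoonup\tilde c.$$
For large $n$ we have $y_n\neq\pm x_n$, so \eqref{one_or_two} and Lemma \ref{lem_limit} show that $c$ and $\tilde c$ cross twice.

To prove (ii), choose $x_n\in A_n^i$ by \eqref{genus_A}. Then $L_n(x_n)\to\ell_i$, so by Lemma \ref{lem_compact} and (b) the family $\G$ has a member of length $\ell_i$. If $\ell_1<\dots<\ell_r$, we are done. Otherwise $\ell_i=\ell_{i+1}$ for some $i$, and we argue as in \cite{MS}. Fix $p\in S^2$ and suppose that $p\notin\gamma_n^x$ for all $x\in A^i_n$. The function equal to $1$ if $p\in D^x_n$ and to $-1$ otherwise is then odd and continuous on $A^i_n$, contradicting \eqref{genus_A}. So for every $n$ some curve in $\mathcal A_n$ passes through $p$. By (b) so does a member of $\G$.

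Finally, a parameter $x$ as in (iii) lies in every $A_n$ and satisfies $\gamma^x_n=\gamma^x$. Hence $\gamma^x\in\G$.
\end{proof}

Note that $\G$ is infinite in the second alternative of (ii), so it always has at least $r$ members.

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main} on $S^2$}]
There is a diffeomorphism of $S^2$ taking the members of $\G_0$ to great circles. For one curve this is the smooth Schoenflies theorem. For two curves crossing twice, define it first near their union and then extend it over the four complementary discs. Transporting $F$ by this diffeomorphism, we may assume that $\G_0$ consists of great circles.

These bisect $B_1=S^2$. Proposition \ref{prop_K} with $j=1$ gives an admissible set $K$ of genus at least $3$ which contains their parameters. Proposition \ref{prop_G} with $r=3$ gives $\G$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main} on $\RP^2$}]
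The complement of a one-sided simple closed curve in $\RP^2$ is a disc, and a second such curve crossing the first once cuts it into two discs. So, as before, we may assume that $\G_0$ consists of projective lines. Lift $F$ to $S^2$, and fix $\rho$ by \eqref{choice_rho} with $B_1=S^2$.

The antipodal map preserves $F$ and the round metric, hence it commutes with $\psi_t$. For $x$ in
$$K=\{x\in S^3\;:\;x_4=0\}$$
the curves $\gamma^x_t$ are therefore antipodally invariant. The antipodal map exchanges their two sides at $t=0$, hence by continuity for all $t$. So they bisect $S^2$ at all times, and $K$ is admissible by \eqref{choice_rho} and Lemma \ref{lem_bisect}. It has genus $3$ by (G3).

Let $\G$ be given by Proposition \ref{prop_G} with $r=3$. By (iii) it contains the lifts of the members of $\G_0$, and by (iv) all its members are antipodally invariant. They project two-to-one onto one-sided simple closed geodesics of $\RP^2$. The two common points of two distinct members are antipodal, so their projections cross once. Property (ii) passes to the quotient.
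\end{proof}

\section{Disjoint Geodesics}\label{sec_disjoint}

Let $c_1,\dots,c_m$ be as in Theorem \ref{thm_disjoint}. The components of $S^2\setminus\bigcup_lc_l$ are the vertices of a tree whose edges are the $c_l$. Its leaves are the components which are discs, and we denote them by $B_1,\dots,B_j$. Since $m\geq2$, their closures are pairwise disjoint. Moreover $j\geq2$, and each side of each $c_l$ contains one of the $B_i$. We fix $\rho$ by \eqref{choice_rho}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm_disjoint}, part (ii)}]
Here $j=2$, so all other components are annuli. After a diffeomorphism we may assume that the $c_l$ are parallel round circles. Take $K$ from Proposition \ref{prop_K} with $j=2$, and $\G$ from Proposition \ref{prop_G} with $r=2$. Then $\G$ has at least two members, and any two cross twice.

Let $c\in\G$ and $\gamma^{x_n}_{t_n}\rightharpoonup c$ with $x_n\in K$. By Proposition \ref{prop_K} (ii) the curves $\gamma^{x_n}_{t_n}$ meet every $c_l$, and hence so does $c$. As $m\geq2$ and the $c_l$ are disjoint, neither $c$ nor $\gamma^{x_n}$ is one of them. Corollary \ref{cor_sturm}, applied to the distinct circles $\gamma^{x_n}$ and $c_l$, gives
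$$1\leq\#(\gamma^{x_n}_{t_n}\cap c_l)\leq2.$$
By Lemma \ref{lem_limit} the geodesic $c$ crosses $c_l$ twice.
\end{proof}

For general $j$ the circles do not provide enough parameters. But now only one geodesic is sought, so the initial curves need not be compared with each other, and a cube of curves will do.

\begin{proof}[\textbf{Proof of Theorem \ref{thm_disjoint}, part (i)}]
Embed the tree in $S^2$ with each vertex in the corresponding component, each edge crossing the corresponding $c_l$ once and transversally. The boundary $\beta$ of a thin neighbourhood of the tree is a curve which crosses each $c_l$ twice. We orient it.

Choose disjoint discs $B_i'\supset\overline{B_i}$, each meeting no $c_l$ other than $\partial B_i$. Choose them with coordinates $(u,v)$ in which
$$B_i=\{u^2+v^2<1\},\qquad B'_i=\{u^2+v^2<16\},\qquad\beta\cap B_i'=\{v=0\},$$
and in which $D(\beta)\cap B_i'=\{v\leq0\}$. Let $0\leq\chi\leq1$ be smooth, supported in $(-3,3)$ and equal to $1$ on $[-1,1]$. For $\sigma\in[-1,1]^j$ let $\beta^\sigma$ be obtained from $\beta$ by replacing $\beta\cap B_i'$ with the graph $v=2\sigma_i\chi(u)$, for $i=1,\dots,j$. Each pair $\beta^\sigma,c_l$ is as in Corollary \ref{cor_sturm} (ii).

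Write $\beta^\sigma_t=\psi_t(\beta^\sigma)$. If $\sigma_i=\pm1$, then $\beta^\sigma$ misses $\overline{B_i}$. By Proposition \ref{prop_flow} (i) and Corollary \ref{cor_sturm} (i), the curve $\beta^\sigma_t$ never meets the geodesic $\partial B_i$. Hence for every $\tau>0$
$$\frac{|D(\beta^\sigma_\tau)\cap B_i|}{|B_i|}-\frac12=\pm\frac12\quad\text{on the face }\{\sigma_i=\pm1\}.$$
By the Poincar\'e--Miranda theorem these $j$ continuous functions have a common zero $\sigma(\tau)$. The curve $\beta^{\sigma(\tau)}_\tau$ bisects every $B_i$. So it is longer than $2\rho$, and by Lemma \ref{lem_bisect} it meets every $B_i$ and hence every $c_l$. As in \eqref{finite_K1} and \eqref{finite_c}, the length bound and the intersections with the $c_l$ also hold at all times $t\leq\tau$.

Let $\sigma$ be a limit point of $\sigma(\tau)$ as $\tau\to\infty$. Then $L(\beta^\sigma_t)\geq2\rho$ for all $t$, so $\beta^\sigma_t$ solves \eqref{flow}, and
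$$1\leq\#(\beta^\sigma_t\cap c_l)\leq2\quad\text{for all }t\geq0\text{ and all }l.$$
Since $L(\beta^\sigma_t)$ converges, Lemma \ref{lem_compact} yields a simple closed geodesic $c$ with $\beta_n^\sigma\rightharpoonup c$ along a subsequence. It meets all the $c_l$, so it is none of them. By Lemma \ref{lem_limit} it crosses each of them twice.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{lem_compact}}]
By \eqref{dissipation} there are times $s_n\in[0,1]$ such that the curves $\alpha_n=\gamma^n_{s_n}$ satisfy
$$\int_{\alpha_n}V_{\alpha_n}^2\,ds\longrightarrow0.$$
Their round lengths are bounded above and away from zero. Since $a$ in \eqref{flow} is bounded below and $b$ is bounded, $\int_{\alpha_n}k^2\,ds$ is bounded as well. Parametrize $\alpha_n$ on $\R/\mathbb Z$ with constant round speed. Along a subsequence $\alpha_n$ then converges, weakly in $W^{2,2}$ and strongly in $C^1$, to a closed immersed curve $\alpha$. As $V$ is affine in $k$, we may pass to the limit and obtain $V_\alpha=0$. Thus $\alpha$ is a smooth closed geodesic, and
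$$L(\alpha)=\lim L(\alpha_n)=\lim L(\gamma^n_1).$$

We claim that $\alpha$ is embedded. It is a $q$-fold cover of a prime closed geodesic $c$. A transversal self-intersection of $c$ would persist for the embedded curves $\alpha_n$, so there is none. A self-tangency with equal directions would contradict primality. A self-tangency with opposite directions would, by (H2), give $c(u)=c(u_0-u)$ for some $u_0$ and all $u$ in the arclength parametrization, and then $\dot c(u_0/2)=0$. So $c$ is simple. For large $n$ the embedded curve $\alpha_n$ winds $q$ times around an annular neighbourhood of $c$, whence $q=1$.

It remains to pass from time $s_n$ to time $1$. Let $U$ be an annular neighbourhood of $c$. Since $c$ is stationary and longer than $2\rho$, Proposition \ref{prop_flow} provides curves $c^-$ and $c^+$, close to $c$ in $C^\infty$ and on opposite sides of it, whose evolutions $c_t^\pm$ under \eqref{flow} exist and stay in $U$ for $t\in[0,1]$. They remain disjoint and non-contractible in $U$, so the annulus between them lies in $U$.

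For large $n$ the curve $\alpha_n$ lies between $c^-$ and $c^+$. By Corollary \ref{cor_sturm} (i) the curve $\gamma^n_t$ lies between $c^-_{t-s_n}$ and $c^+_{t-s_n}$ for all $t\in[s_n,1]$. Hence $\gamma^n_1$ lies in $U$ and is homotopic in $U$ to $\alpha_n$, which is not contractible in $U$. This means $\gamma^n_1\rightharpoonup c$.
\end{proof}

\end{document}
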